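# A Short Proof of the Embedding Theorem for Group Algebras, and What Remains of Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grundling defined group algebras for arbitrary topological groups. He stated that such an algebra is unique, that it embeds in a convolution C\*-algebra dual to the Fourier–Stieltjes space, and that three conditions recognise it there. The uniqueness theorem is known to be false, so it cannot be proved as stated. We prove the embedding theorem and the sufficiency of the three conditions in full generality, using a three-line commutant lemma and Kaplansky's density theorem. We show that their necessity needs a correction, and prove the corrected statement. In place of uniqueness we determine exactly when two group algebras coincide, and deduce that at most one lies in the closure of the measures.

**AMS classification:** 22D25, 43A35, 46L05

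## Introduction.

In the theory of Gelfand and Raikov, each continuous unitary representation of a locally compact group $G$ arises from exactly one nondegenerate representation of $C^*(G)$, by extension to multipliers. Grundling [Gr1] made this property into a definition that applies to any topological group. The resulting algebras are now usually called host algebras. This paper shortens his proof that they lie in a convolution algebra, and replaces his uniqueness theorem by a correct one.

Throughout, $G$ is a Hausdorff topological group and $\sigma$ is a continuous $\mathbb T$-valued 2-cocycle with $\sigma(x,e)=\sigma(e,x)=\sigma(x,x^{-1})=1$. A *$\sigma$-representation* is a map $\pi$ from $G$ to the unitaries of a Hilbert space with $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$. The strongly continuous ones form $\mathrm{Rep}_\sigma G$. Inner products are linear in the second variable.

For a C\*-algebra $\mathcal L$, let $\mathrm{Rep}\,\mathcal L$ denote its nondegenerate representations (not their equivalence classes), and let $(E_\alpha)$ be an approximate identity. A map $\varphi:G\to UM(\mathcal L)$ into the unitary multipliers, with $\varphi(x)\varphi(y)=\sigma(x,y)\varphi(xy)$, assigns to each $\rho\in\mathrm{Rep}\,\mathcal L$ the $\sigma$-representation
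$$\theta(\rho)(x)=\operatorname*{s-lim}_\alpha\,\rho(\varphi(x)E_\alpha).$$
It is characterised by $\theta(\rho)(x)\rho(a)=\rho(\varphi(x)a)$ for $a\in\mathcal L$.

**Def.** Let $\mathcal R$ be a class of $\sigma$-representations, not necessarily continuous. The pair $(\mathcal L,\varphi)$ is a **group algebra** for $(G,\mathcal R)$ if $\theta$ is a bijection of $\mathrm{Rep}\,\mathcal L$ onto $\mathcal R$.

Let $J$ be the closed space of coefficient functions of $\mathcal R$ (see Sect. 2). The principal assertions of [Gr1], and their status, are as follows.

1. *The dual $J^*$ is a C\*-algebra under convolution, and every group algebra embeds in it together with its multipliers* (Theorems 3.3, 3.5 and 3.6 there). We prove this in full in Theorems 2.1 and 3.1.
2. *Three conditions are necessary and sufficient for a translation-invariant subalgebra of $J^*$ to be a group algebra* (Corollary 4.3 there). We prove sufficiency in full. Necessity is false as stated (Example 5.2), and Theorem 3.2 corrects it.
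3. *A group algebra is unique up to isomorphism* (Theorem 1.5 there). **This is false**, as recorded in the erratum to [Gr3] and in [GN1, Sect. II]. Example 5.1 gives a counterexample. Theorem 4.2 and Corollary 4.3 are our replacement.
4. *For locally compact $G$, the usual group algebra has a description free of Haar measure* (Corollary 4.10(iii) there). This was deduced from uniqueness. Theorem 4.4 proves it directly, with measures understood to be Radon.

Both ingredients of our proof of 1 have precedents. The conclusion of Lemma 1.1 appears in [Gr3, Cor. 2.2(5)] and after [GN2, Prop. 3.2], where it is derived from a strict density theorem of Woronowicz [Wor, Prop. 2.2]. A direct but much longer argument is in [Gr2, Thm. 1.5]. We instead conjugate by a unitary in a commutant, a standard device in the study of epimorphisms of C\*-algebras (cf. [HN]). The identification of a coefficient space with a predual is due to Eymard [Ey] and Arsac [Ar] for locally compact groups, and we include its proof.

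Taking these two steps first removes the strict topology and Woronowicz's theorem from the argument. It also removes the separate checks of associativity, the involution laws and the C\*-identity for convolution. Sections 1–3 need only the following textbook facts (see [Pe, Chs. 2 and 3]).

* **(F1)** The unit ball of a unital C\*-algebra $\mathcal D$ of operators is $\sigma$-weakly dense in the unit ball of $\mathcal D''$.
* **(F2)** A von Neumann algebra $W$ is the dual of the Banach space $W_*$ of its normal functionals. The vector functionals span a norm-dense subspace of $W_*$.
* **(F3)** If $\rho$ is the universal representation of $\mathcal L$, its vector states span $\mathcal L^*$, and $\rho(\mathcal L)''=\mathcal L^{**}$. The extension of $\rho$ to $M(\mathcal L)$ is faithful.

Sections 1–3 prove the embedding theorem and the criterion. Section 4 treats uniqueness, and Sect. 5 contains the counterexamples.

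## 1. A commutant lemma.

**Lemma 1.1.** *If $\theta$ is injective, then $\theta(\rho)(G)''=\rho(\mathcal L)''$ for every $\rho\in\mathrm{Rep}\,\mathcal L$.*

*Proof:* Each $\theta(\rho)(x)$ is a strong limit of elements of $\rho(\mathcal L)$, which gives "$\subseteq$". If a unitary $V$ commutes with $\theta(\rho)(G)$, then $\theta(V\rho V^*)=\theta(\rho)$, so $V\rho V^*=\rho$ by injectivity. Since $\theta(\rho)(G)'$ is spanned by its unitaries, it is contained in $\rho(\mathcal L)'$. This gives "$\supseteq$". ∎

## 2. The convolution algebra.

Assume that $\mathcal R$ contains a nonzero representation and is closed under finite direct sums. The latter is automatic when a group algebra exists. Let $B$ be the linear space of coefficient functions
$$x\mapsto(\psi,\pi(x)\xi),\qquad \pi\in\mathcal R,\quad \psi,\xi\in\mathcal H_\pi .$$
Every $\sigma$-representation extends to the twisted C\*-algebra $C^*_\sigma(G_d)$ of the discrete group, so $B\subseteq C^*_\sigma(G_d)^*$. Let $J$ be the closure of $B$ in the dual norm $\|\cdot\|_*$. Elements of $J$ are determined by their values on $G$, and we regard them as functions.

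Following [Gr1], for $A,A'\in J^*$, $f\in J$ and $\pi\in\mathcal R$ put
$$(A*A')(f)=A_x\big(A'_y(\sigma(x,y)f(xy))\big),\qquad A^*(f)=\overline{A(f^*)},$$
$$\delta_x(f)=f(x),\qquad (\psi,\pi(A)\xi)=A_x\big((\psi,\pi(x)\xi)\big).$$
Here $f^*(x)=\overline{f(x^{-1})}$, and a subscript names the variable on which a functional acts.

Call a $\sigma$-representation $u$ **full** if its coefficient functions span a dense subspace of $J$. To obtain one, choose for each $f\in B$ a member of $\mathcal R$ having $f$ as a coefficient, and take the direct sum.

**Theorem 2.1.** *The operations above are well defined and make $J^*$ a von Neumann algebra with predual $J$. For every full $u$ there is a normal \*-isomorphism $u(G)''\to J^*$ taking $u(x)$ to $\delta_x$. Each $\pi\in\mathcal R$ defines a normal unital representation of $J^*$, and*
$$\|A\|=\sup_{\pi\in\mathcal R}\|\pi(A)\|.$$

*Proof:* Let $u$ be full and put $W=u(G)''$. The open unit ball of $C^*_\sigma(G_d)$ maps onto that of its image under $u$. Hence, by (F1), the map $\omega\mapsto\omega\circ u$ on $W_*$ is an isometry for $\|\cdot\|_*$. By (F2) and fullness its range is $J$. Transposing identifies $W$ with $J^*$, isometrically and weak\* homeomorphically, through the rule
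$$A_x\big(\omega(u(x))\big)=\omega(A),\qquad A\in W,\ \omega\in W_*. \tag{1}$$
In particular, $u(x)$ becomes $\delta_x$.

Let $f=\omega\circ u$, so that $\sigma(x,y)f(xy)=\omega(u(x)u(y))$. Apply (1) to the normal functionals $\omega(u(x)\,\cdot\,)$ and $\omega(\,\cdot\,A')$. This gives
$$(A*A')(f)=A_x\big(\omega(u(x)A')\big)=\omega(AA'),$$
and applying $A$ before $A'$ gives the same value. Also $f^*(x)=\overline{\omega(u(x)^*)}$, so (1) yields $\overline{A(f^*)}=\omega(A^*)$, with the operator adjoint on the right. Thus convolution and involution are the product and adjoint of $W$.

For $\pi\in\mathcal R$ the representation $u\oplus\pi$ is also full, so $J^*\cong(u\oplus\pi)(G)''$. The subspace $\mathcal H_\pi$ reduces this algebra, and by (1) the restriction of $A$ to it is $\pi(A)$. So $\pi$ is a normal unital representation. If all $\pi(A)$ vanish, then $A$ vanishes on $B$, so $A=0$. Therefore $\sup_\pi\|\pi(\cdot)\|$ is a C\*-norm on the C\*-algebra $J^*$, and must equal its norm. ∎

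From now on we write convolution as juxtaposition.

## 3. Embedding and recognising group algebras.

**Def.** A **d-ideal** is a nonzero C\*-subalgebra $\mathcal A\subseteq J^*$ with $\delta_x\mathcal A\subseteq\mathcal A\supseteq\mathcal A\delta_x$ for all $x\in G$. We equip it with the multipliers $\varphi(x)$ given by $\delta_x$, and define $j:J\to\mathcal A^*$ by $j(f)(a)=a(f)$. We say that $\mathcal A$ **separates** $B$ if $j$ is injective on $B$.

**Theorem 3.1.** *Let $(\mathcal L,\varphi)$ be a group algebra for $(G,\mathcal R)$. There is a normal \*-isomorphism $\Psi:\mathcal L^{**}\to J^*$ with $\Psi(\varphi(x))=\delta_x$. In particular, $\Psi$ embeds $M(\mathcal L)$ isometrically in $J^*$. Moreover, $\Psi(\mathcal L)$ is a d-ideal separating $B$, and $\theta^{-1}(\pi)=\pi\circ\Psi|_{\mathcal L}$ for $\pi\in\mathcal R$.*

*Proof:* Let $\rho$ be the universal representation of $\mathcal L$, and put $u=\theta(\rho)\in\mathcal R$. Since $\theta$ is onto $\mathcal R$, each $f\in B$ has the form $f(x)=\lim_\alpha g(\varphi(x)E_\alpha)$ with $g\in\mathcal L^*$. By (F3), $f$ is a linear combination of coefficients of $u$, so $u$ is full. Now (F3), Lemma 1.1 and Theorem 2.1 give
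$$\mathcal L^{**}=\rho(\mathcal L)''=u(G)''\cong J^* .$$
This is $\Psi$.

The d-ideal $\Psi(\mathcal L)$ is weak\* dense, so it separates $B$, and $\Psi(E_\alpha)\to\delta_e$ weak\*. Hence $\pi\circ\Psi|_{\mathcal L}$ is nondegenerate for $\pi\in\mathcal R$. It is mapped to $\pi$ by $\theta$, because $\pi(x)\pi(\Psi(a))=\pi(\Psi(\varphi(x)a))$. ∎

**Theorem 3.2.** *A d-ideal $\mathcal A$ which separates $B$ is a group algebra for $(G,\mathcal R)$ if and only if*
$$\theta(\mathrm{Rep}\,\mathcal A)\subseteq\mathcal R\qquad\text{and}\qquad j(J)=\mathcal A^*.$$
*Consequently, $(G,\mathcal R)$ has a group algebra if and only if some d-ideal has all three properties.*

*Proof:* Let $\pi\in\mathcal R$. If $\pi(\mathcal A)\xi=0$, then $\mathcal A$ annihilates the function $x\mapsto(\xi,\pi(x)\xi)$, so $\xi=0$ by separation. Thus $\pi|_{\mathcal A}$ is nondegenerate, and $\theta(\pi|_{\mathcal A})=\pi$. This shows that $\mathcal R\subseteq\theta(\mathrm{Rep}\,\mathcal A)$. It also shows that
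$$(\delta_xE_\alpha)(f)\to f(x) \tag{2}$$
for $f\in B$, and hence for $f\in J$, since the net is bounded.

If $\mathcal A$ is a group algebra, then every $\rho\in\mathrm{Rep}\,\mathcal A$ equals $\theta(\rho)|_{\mathcal A}$. Its coefficients therefore lie in $j(B)$, and such coefficients span $\mathcal A^*$.

Conversely, assume the two conditions. Only the injectivity of $\theta$ remains to be shown. Given $\rho\in\mathrm{Rep}\,\mathcal A$ and vectors $\psi,\xi$, choose $f\in J$ with $(\psi,\rho(a)\xi)=a(f)$ for all $a\in\mathcal A$. Taking $a=\delta_xE_\alpha$ and using (2) gives $f(x)=(\psi,\theta(\rho)(x)\xi)$. So $\theta(\rho)$ determines $f$, and hence $\rho$.

The last assertion follows from Theorem 3.1. ∎

## 4. Uniqueness.

We identify each group algebra $\mathcal L$ with $\Psi(\mathcal L)$, so that $\mathcal L^*=J$ and $\mathcal L^{**}=J^*$. Thus $(G,\mathcal R)$ determines the bidual of $\mathcal L$. It also determines the set
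$$P=\{\,x\mapsto(\xi,\pi(x)\xi)\ :\ \pi\in\mathcal R,\ \|\xi\|\le1\,\},$$
which by the GNS construction consists of the positive functionals on $\mathcal L$ of norm at most one. What it need not determine is the compact weak\* topology $\tau_{\mathcal L}$ that $\mathcal L$ induces on $P$.

We use two theorems of Krein and Šmulian for a Banach space $X$ [DS, V.5 and V.6].

* **(F4)** A linear functional on $X^*$ that is weak\* continuous on the unit ball belongs to $X$.
* **(F5)** The closed convex hull of a weakly compact subset of $X$ is weakly compact.

The next lemma is Kadison's function representation (cf. [Pe, Sect. 3.10]).

**Lemma 4.1.** *An element $A\in J^*$ belongs to $\mathcal L$ if and only if it is $\tau_{\mathcal L}$-continuous on $P$.*

*Proof:* Necessity is clear. The map $(f_1,f_2,f_3,f_4)\mapsto f_1-f_2+if_3-if_4$ is weak\* continuous on the compact space $P^4$, so it is a quotient map onto its image. By the Jordan decomposition this image contains the unit ball of $\mathcal L^*$. Hence an $A$ that is continuous on $P$ is continuous on that ball, and (F4) applies. ∎

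**Theorem 4.2.** *For two group algebras $\mathcal L_1,\mathcal L_2$ for $(G,\mathcal R)$, the following are equivalent.*

*(i) There is a \*-isomorphism $\Phi:\mathcal L_1\to\mathcal L_2$ with $\Phi(\varphi_1(x)a)=\varphi_2(x)\Phi(a)$ for all $x$ and $a$.*

*(ii) $\mathcal L_1=\mathcal L_2$ in $J^*$.*

*(iii) $\mathcal L_1\mathcal L_2\subseteq\mathcal L_1\cap\mathcal L_2$.*

*(iv) $\tau_{\mathcal L_1}=\tau_{\mathcal L_2}$.*

*Proof:* Condition (ii) plainly implies the others, and (iv) implies (ii) by Lemma 4.1.

Assume (i), and let $\pi\in\mathcal R$. The representations $\pi\circ\Phi$ and $\pi|_{\mathcal L_1}$ of $\mathcal L_1$ both induce $\pi$ on $G$, so they are equal. As $\pi$ is arbitrary, $\Phi(a)=a$, which is (ii).

Assume (iii). Let $a\in\mathcal L_1$, and let $(E_\alpha)$ be an approximate identity of $\mathcal L_2$. The net $aE_\alpha$ lies in $\mathcal L_1\cap\mathcal L_2$ and converges to $a$ weak\* in $J^*$, that is, weakly in $\mathcal L_1$. Closed subspaces are weakly closed, so $a\in\mathcal L_2$. Taking adjoints shows that (iii) is symmetric, so (ii) follows. ∎

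Suppose now that $\mathcal R\subseteq\mathrm{Rep}_\sigma G$. Then each $f\in J$ is continuous, with $\|f\|_\infty\le\|f\|_*$. So each finite complex Radon measure $\mu$ defines $\omega_\mu\in J^*$ by $\omega_\mu(f)=\int f\,d\mu$. Let $\mathcal M(G)$ be the space of these functionals.

**Corollary 4.3.** *(i) For any $\mathcal R$, at most one group algebra is unital.*

*(ii) If $\mathcal R\subseteq\mathrm{Rep}_\sigma G$, at most one group algebra lies in the norm closure of $\mathcal M(G)$.*

*Proof:* (i) A unital group algebra $\mathcal L$ contains every $\delta_x$. Pointwise convergence on $G$ is then a Hausdorff topology on $P$ coarser than the compact topology $\tau_{\mathcal L}$, so the two agree. Apply Theorem 4.2(iv).

(ii) By Theorem 4.2(iii) and taking adjoints, it suffices to show that $\omega_\mu a\in\mathcal L$ for every group algebra $\mathcal L$ and every $a\in\mathcal L$. By linearity and inner regularity we may take $\mu$ to be a probability measure on a compact set $K$.

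The function $x\mapsto(\delta_xa)(f)$ belongs to $J$ for each $f\in J=\mathcal L^*$, so it is continuous. Hence $\{\delta_xa:x\in K\}$ is weakly compact in $\mathcal L$. By (F5) its closed convex hull $C\subseteq\mathcal L$ is weakly compact, and so is weak\* closed in $J^*$. Since
$$(\omega_\mu a)(f)=\int_K(\delta_xa)(f)\,d\mu(x)\qquad\text{for all } f\in J,$$
Hahn–Banach separation gives $\omega_\mu a\in C$. ∎

**Remarks.** (1) The uniqueness proof in [Gr1] fails at its Proposition 1.4, which equates convergence of representations on $\mathcal L$ with pointwise convergence on $G$. For $C^*(\mathbb R)=C_0(\mathbb R)$, the evaluations at $n$ tend to zero, yet the corresponding characters all equal $1$ at the identity. In general, $\tau_{\mathcal L}$ is the topology of pointwise convergence only if $\mathcal L$ is unital: apply Lemma 4.1 to $\delta_e$.

(2) Another way to restore uniqueness is to change the definition and use representations on Hilbert modules; see Meyer [Me].

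For locally compact $G$ and $\mathcal R=\mathrm{Rep}_\sigma G$, the algebra singled out by Corollary 4.3(ii) is $C^*_\sigma(G)$. Let $\mathcal C$ be the set of $A\in J^*$ for which $x\mapsto\delta_xA$ and $x\mapsto A\delta_x$ are norm continuous. This set is called $\mathcal L(G)$ in [Gr1].

**Theorem 4.4.** *If $G$ is locally compact and $\mathcal R=\mathrm{Rep}_\sigma G$, then $C^*_\sigma(G)=\overline{\mathcal M(G)\cap\mathcal C}$.*

*Proof:* For $h\in L^1(G)$ write $\omega_h$ for the functional of the measure $h(x)\,dx$. Then $\pi(\omega_h)=\int h(x)\pi(x)\,dx$, so Theorem 3.1 identifies $C^*_\sigma(G)$ with the closure of $L^1(G)$ in $J^*$. Twisted translations act continuously on $L^1(G)$, which gives "$\subseteq$".

Conversely, let $A\in\mathcal M(G)\cap\mathcal C$, and let $h\in C_c(G)$ be nonnegative with integral one. Then $\omega_hA\in L^1(G)$, because $L^1(G)$ is an ideal of the twisted measure algebra. Moreover,
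$$\|\omega_hA-A\|\le\sup_{x\in\operatorname{supp}h}\|\delta_xA-A\|,$$
and this tends to zero as $\operatorname{supp}h$ shrinks to $e$. ∎

## 5. Examples.

In both examples $G=\mathbb R$, $\sigma=1$, and $\mathcal R$ is the class of all continuous unitary representations.

**Example 5.1** (failure of uniqueness). This is a nondiscrete variant of the example for $\mathbb Z$ in [GN1, Sect. II]. Let $X$ be the real line with the point $0$ made isolated, and put $\varphi(x)(t)=e^{ixt}$. The space $X$ is locally compact and second countable, and has the same Borel sets as $\mathbb R$. So the nondegenerate representations of $C_0(X)$, like those of $C_0(\mathbb R)$, correspond bijectively to the Borel spectral measures $E$ on $\mathbb R$. In both cases $\theta$ sends $E$ to $x\mapsto\int e^{ixt}\,dE(t)$.

By Stone's theorem, both algebras are group algebras for $(G,\mathcal R)$. They are not isomorphic even as C\*-algebras, since $C_0(X)$ contains a nonzero projection and $C_0(\mathbb R)$ does not.

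**Example 5.2** (separation is not automatic). Here $J$ consists of the transforms $\hat\nu(x)=\int e^{ixt}\,d\nu(t)$ of finite measures, and $J^*=C_0(\mathbb R)^{**}$. Let $z$ be the supremum of the minimal projections of $J^*$. For $h\in C_0(\mathbb R)$ we have
$$(zh)(\hat\nu)=\sum_t h(t)\,\nu(\{t\}).$$
The map $h\mapsto zh$ is an injective \*-homomorphism which commutes with multiplication by each $\delta_x$. Hence $\mathcal A=zC_0(\mathbb R)$ is a d-ideal, and with its natural multipliers it is a group algebra for $(G,\mathcal R)$.

However, $\mathcal A$ annihilates $e^{-x^2}\in B$, which is the transform of a measure without atoms. Also, $j(J)$ contains only the atomic measures in $\mathcal A^*$. Two of the three conclusions of [Gr1, Cor. 4.3(ii)] therefore fail, and separation must be a hypothesis in Theorem 3.2. By Theorem 3.1 this hypothesis excludes no group algebra up to isomorphism.
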